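# A short proof that SU(3)-skein algebras are finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frohman and Sikora proved that the reduced SU(3)-skein algebra of a marked surface of finite type is finitely generated over any ground ring. Their proof rests on a classification of webs by canonical forms and coordinates. We prove the theorem by one induction on diagrams, directly from the skein relations. The proof gives explicit generators. Cut the surface into a disk. The algebra is then generated by finitely many knots, arcs and triads, in which no edge crosses a cut twice in the same direction.

## 1. Introduction

Let $R$ be a commutative ring with chosen units $q^{1/3}$ and $a$. A *marked surface of finite type* $(F,M)$ is a compact oriented surface with finitely many interior points removed, together with a finite set $M\subset\partial F$. Its reduced SU(3)-skein algebra $\mathcal{RS}(F,M)$ is recalled in Section 2.

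**Theorem A** (Frohman–Sikora [FS, Theorem 7]). *For every marked surface of finite type, $\mathcal{RS}(F,M)$ is a finitely generated $R$-algebra.*

### Previous work

Bullock [Bu] proved the analogous theorem for the Kauffman bracket skein algebra, and Przytycki and Sikora [PS] extended it to marked surfaces.

The proof of Theorem A in [FS] starts from the basis of non-elliptic webs [SW]. It develops minimal positions of webs with respect to an ideal triangulation, classifies webs in bigons and triangles, and shows that a reduced web is determined by a system of coordinates. It then computes products in an associated graded algebra and applies Gordan's lemma. Douglas and Sun [DS] constructed a closely related coordinate system.

Baseilhac, Faitg and Roche [BFR] proved finite generation for skein algebras of unmarked surfaces for every complex semisimple Lie algebra, using quantum groups and a Hilbert–Nagata theorem. Their theorem is over a field $\mathbb C(q^{1/D})$ of rational functions, so it does not cover arbitrary $R$. To my knowledge, the argument of [FS] is the only previous proof of Theorem A in full generality.

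### What is new

We give a direct proof of Theorem A, with an explicit finite generating set.

We may assume that $F$ is connected, since every web is the product of its parts in the components of $F$. Replacing punctures by unmarked boundary circles does not change the algebra. If $F$ is closed, its algebra is a quotient of that of $F$ minus an open disk. So it suffices to treat compact connected $F$ with $\partial F\neq\emptyset$.

Choose $r=1-\chi(F)$ disjoint properly embedded arcs, the *cuts*, which cut $F$ into a disk $D$. A *triad* is a connected web with exactly one trivalent vertex. Call a web diagram *short* if

1. it is a single knot, arc or triad;
2. none of its edges crosses a cut twice in the same direction (a knot counts as one edge);
3. its pieces in $D$ form a *stack*: they are arcs or triads without self-crossings, placed one above another.

There are finitely many short diagrams up to isotopy. Indeed, a short diagram meets the cuts in at most $6r$ points and $\partial F$ in at most three. It is determined by the arrangement of these points, their grouping into pieces, the orientations, and the order of the stack. Theorem A therefore follows from the next statement.

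**Theorem B.** *The short diagrams generate $\mathcal{RS}(F,M)$ as an $R$-algebra.*

In particular, for $M=\emptyset$ the algebra is generated by finitely many knots, each passing through each handle at most once in each direction.

Sections 2 and 3 contain the whole proof. It uses no basis theorem, minimal positions, canonical forms, coordinates or Gordan's lemma. The coordinate theorem of [FS], which has independent interest, is neither used nor reproved. Section 4 is not needed for Theorems A and B. It shows that the same method also gives the graded form of Theorem A proved in [FS].

### Sources of the ideas

Reducing the number of passes through a handle is Bullock's strategy [Bu]. Layering a diagram by crossing changes is standard. It is used in [FS, Theorem 6] to obtain a generating set of knots, arcs and triads, which is infinite in general. The local identities of Lemma 1 are known (see [Ku, Si, FS]), and we derive them here. Step 3 of the proof is a skein counterpart of the Cayley–Hamilton reduction by which Lawton [La] removes a repeated letter from the trace of a word in $\mathrm{SL}(3,\mathbb C)$.

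## 2. The skein relations

A *web diagram* in $(F,M)$ is an oriented graph drawn in $F$ with over- and undercrossings. Closed loops are allowed. Its *vertices* are trivalent sinks or sources. Its *endpoints* lie on the boundary intervals, that is, the open arcs into which $M$ divides the marked boundary circles. The words *edge* and *component* refer to the underlying graph, so edges continue through crossings.

Consider a small disk with two adjacent incoming ends and two outgoing ends. Write $X_+$ and $X_-$ for the two crossings in it, and $S$ for their oriented smoothing. Write $I$ for the web in which the incoming ends meet at a sink, the outgoing ends leave a source, and a middle edge joins the source to the sink.

The module $\mathcal{RS}(F,M)$ is spanned by web diagrams, up to framed isotopy in $F\times[0,1]$, subject to the following relations [FS].

* **Crossings.**
$$X_\pm=q^{\pm2/3}\,S+q^{\mp1/3}\,I.\tag{1}$$
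* **Interior faces.** A trivial circle equals $q^2+1+q^{-2}$. A bigon equals $-(q+q^{-1})$ times a strand. A square equals the sum of the two crossingless ways to join its four legs in pairs.
* **Boundary faces.** A diagram is zero if it contains a *cap* or a *fork*, meaning a path of one or two edges that bounds an empty disk together with a segment of a boundary interval. An "H" with two adjacent feet on a boundary interval equals $a^{\pm1}$ times two parallel strands ending there.

The product $W_1W_2$ places $W_1$ above $W_2$, with the endpoints of $W_1$ after those of $W_2$ on each boundary interval. The empty diagram is the identity.

**Lemma 1.**

(a) $q^{1/3}X_+-q^{-1/3}X_-=(q-q^{-1})\,S$.

(b) *Let $Z$ be the crossingless diagram in a disk consisting of a sink and a source, with all six legs running to the boundary. Then $Z$ is a linear combination of three-strand braids.*

(c) *Two diagrams that are isotopic rel endpoints as unframed spatial graphs are equal up to a unit of $R$.*

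(d) *Suppose the components of $W$ are divided into diagrams $W_1,\dots,W_k$, and $W_i$ passes over $W_j$ at all their crossings whenever $i<j$. Then $W$ is a unit multiple of $W_1\cdots W_k$.*

*Proof.* (a) Eliminate $I$ from (1).

(b) On three parallel, equally directed strands, let $I_1$ and $I_2$ be copies of $I$ on the first two and on the last two strands. The composite $I_1I_2I_1$ has a square face, whose two resolutions are $Z$ and $I_1$. Hence
$$Z=I_1I_2I_1-I_1.$$
Now substitute $I=q^{1/3}X_+-qS$.

(c) By Reidemeister's theorem for spatial graphs [Ka], unframed isotopy of trivalent graphs is generated by framed isotopy and two further moves: adding a kink, and crossing two legs next to their common vertex. By (1) and the circle and bigon relations, these multiply a diagram by $q^{\pm8/3}$ and $-q^{\mp4/3}$ respectively.

(d) Exchange two adjacent endpoints on a boundary interval by inserting a crossing of either sign, and apply (1). If the two strands have the same direction, then $I$ contains a fork and $S$ is the original diagram. If they have opposite directions, then $S$ contains a cap, and $I$ is an H equal to $a^{\pm1}$ times the original diagram. In both cases the exchange multiplies the diagram by a unit. Use such exchanges to sort the endpoints into product order, always putting $W_i$ over $W_j$ for $i<j$. ∎

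**Lemma 2.** *Let $T$ be a diagram in a disk whose components are knots, arcs and triads. After suitable crossing changes, $T$ equals a scalar multiple of a stack whose arcs and triads join the same endpoints as those of $T$.*

*Proof.* Lift the components to disjoint horizontal layers. On each component use a generic height function with exactly one local maximum, located at the vertex if there is one. Put the endpoints at the bottom of the layer. Change the crossings of $T$ to agree with this lift.

A knot with one maximum is trivial. An arc or triad is now a braid on two or three strands hanging from a point, and twisting at that point undoes the braid one crossing at a time. So each component is isotopic within its layer, unframed and rel endpoints, to one without self-crossings. Apply Lemma 1(c) and replace the trivial circles by scalars. ∎

The proof of Lemma 2 uses only interior relations, so the lemma applies to the part of a larger diagram lying in a disk.

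## 3. Proof of Theorem B

All diagrams are taken transverse to the cuts, with vertices, crossings and endpoints off the cuts. The *complexity* of a diagram is the triple $(w,v,c)$, where

* $w$, the *weight*, is its number of intersections with the cuts;
* $v$ is its number of vertices;
* $c$ is its number of crossings.

We order complexities lexicographically, which is a well-ordering. They are attached to diagrams, not to isotopy classes.

Let $A$ be the subalgebra generated by the short diagrams. Suppose that some diagram is not in $A$, and let $W$ be one of least complexity.

**Step 0. We may change crossings of $W$ freely.**

Smoothing a crossing preserves $w$ and $v$ and lowers $c$, so it gives an element of $A$. By Lemma 1(a), changing a crossing of $W$ therefore gives another diagram outside $A$, of the same complexity.

**Step 1. $W$ does not contain both a sink and a source.**

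Suppose it does. The complement of the cuts is connected, so we can join the two vertices by an embedded path that avoids the cuts and is transverse to $W$. Pull the sink along this path, over every strand it meets, until it is next to the source. This isotopy preserves $w$ and $v$.

Lemma 1(b) now expresses $W$ as a combination of diagrams with the same weight and two fewer vertices. These lie in $A$, a contradiction.

An edge between two vertices must join a source to a sink. Hence $W$ has no such edge, and each of its components is a knot, an arc or a triad.

**Step 2. We may assume that $W$ has one component.**

Change crossings so that the components lie one above another. By Lemma 1(d), $W$ is a unit multiple of their product, so some component is not in $A$. Its complexity is at most that of $W$, and we replace $W$ by it.

**Step 3. No edge of $W$ crosses a cut twice in the same direction.**

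Suppose an edge crosses a cut $\gamma$ at $p$ and later at $p'$, in the same direction. Colour the part of the edge from $p$ to $p'$ red, and the rest of $W$ blue. Change crossings so that red always passes over blue.

Slide the strand through $p$ along $\gamma$, as a thin finger, until it is next to the strand through $p'$. Let the finger pass under the red strands and over the blue strands that it meets. This isotopy preserves $w$, and red still always passes over blue.

The two strands now form a copy of $S$ lying across $\gamma$. One changes from blue to red there, and the other from red to blue.

```
           γ                                          γ
 blue -->--|-->-- red     blue -->-\ /->-- red    ->-\  |  /->-
           |                        X                 o-|-o
 red  -->--|-->-- blue    red  -->-/ \->-- blue   ->-/  |  \->-

           W                       W_X                 W_I
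```

Let $W_X$ be obtained by replacing this $S$ with a crossing, placed just beside $\gamma$. The crossing joins red to red and blue to blue, and we choose its sign so that red is on top. Let $W_I$ be obtained by replacing $S$ with $I$. By (1),
$$W=q^{\mp2/3}\,W_X-q^{\mp1}\,W_I .$$

Draw $W_I$ with its two new vertices on opposite sides of $\gamma$. The middle edge then crosses $\gamma$ once, in place of two strands. So $W_I$ has weight $w(W)-1$ and lies in $A$.

The diagram $W_X$ is a red knot $K$ lying above a blue diagram $W'$, so $W_X=KW'$. Both $K$ and $W'$ cross $\gamma$, and their weights add up to $w(W)$. Each therefore has smaller weight than $W$ and lies in $A$.

Thus $W\in A$, a contradiction.

**Step 4. Conclusion.**

By Steps 1–3, $W$ satisfies conditions 1 and 2 in the definition of a short diagram. Apply Lemma 2 to its pieces in $D$. After crossing changes, $W$ becomes a scalar multiple of a short diagram, or of the empty diagram if $W$ is a knot missing the cuts. It then lies in $A$, contradicting Step 0.

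This proves Theorem B, and hence Theorem A. ∎

## 4. Complement: the graded algebra

Frohman and Sikora deduce Theorem A from a graded statement. We have not needed that statement, but our method proves it too.

Regard unmarked boundary circles as punctures, and let $\Gamma$ be a finite ideal triangulation of $F\setminus M$. Its edges include the boundary intervals. In this section, define weight and complexity using $w(W)=|W\cap\Gamma|$. Let $\mathcal F_\ell$ be the span of the diagrams of weight at most $\ell$, with $\mathcal F_{-1}=0$. For a diagram $W$ of weight $\ell$, write $[W]$ for its class in $\mathcal F_\ell/\mathcal F_{\ell-1}$.

**Theorem C** ([FS, Theorem 10]). *The $R$-algebra $\bigoplus_{\ell\ge0}\mathcal F_\ell/\mathcal F_{\ell-1}$ is finitely generated.*

**Lemma 3.** *Cut $W$ along an interior edge $\gamma$ of $\Gamma$, and reconnect the ends by any braid that respects their orientations. This multiplies $[W]$ by a unit.*

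*Proof.* Work modulo diagrams of smaller weight. Any crossing of such a braid can be slid to $\gamma$. If its strands cross $\gamma$ in the same direction, then $I$ can be drawn with smaller weight, so $X_\pm\equiv q^{\pm2/3}S$. If they cross in opposite directions, then $S$ can be drawn with smaller weight, so $X_\pm\equiv q^{\mp1/3}I$.

In both cases a crossing change multiplies the class by a unit. Up to units, the class therefore depends only on the permutation of the braid.

This permutation is a product of transpositions of equally directed strands. So it is realized by a product of braids $\beta\sigma\beta^{-1}$, where each $\sigma$ is one crossing of equally directed strands. Smoothing every $\sigma$ multiplies the class by a unit and leaves the trivial braid. ∎

*Proof of Theorem C.* The *type* of an arc or triad in a triangle records the triangle and the numbers of incoming and outgoing ends on each side. There are finitely many types, say $t$. Call a vector of multiplicities in $\mathbb N^t$ *balanced* if, for each interior edge of $\Gamma$ and each direction across it, as many ends arrive on one side as leave on the other.

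By Dickson's lemma, every subset of $\mathbb N^t$ has finitely many minimal elements in the coordinatewise order. Let $N$ bound the coordinate sums of the minimal nonzero balanced vectors. Consider the diagrams that meet each triangle in a stack and have at most $N$ pieces in total. They have finitely many classes. Let $A'$ be the subalgebra these classes generate.

Suppose $W$ has least complexity among diagrams with $[W]\notin A'$. Step 0 applies as before, and Step 1 applies within each triangle. So the pieces of $W$ in the triangles are knots, arcs and triads. The arcs and triads give a balanced vector $n$.

If the coordinate sum of $n$ is at most $N$, then Lemma 2 and Step 0 give a contradiction.

Otherwise there is a nonzero balanced vector $m\le n$ with $m\ne n$. Colour red a collection of pieces with multiplicities $m$, and colour all other pieces blue. Change crossings so that red passes over blue. Since $m$ and $n-m$ are balanced, we can reconnect red to red and blue to blue at each interior edge, using a braid that respects orientations and has red over blue.

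By Lemmas 3 and 1(d), $[W]$ is a unit multiple of $[W_{\rm red}]\,[W_{\rm blue}]$. The two weights are positive and add up to $w(W)$, so both factors lie in $A'$. This is again a contradiction. ∎
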